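\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\topic}[1]{\medskip\noindent{\em #1.}}

\title{A Short Proof of the Structure Theorem for the\\
Closure of $A(K)$ in $L^{q}(\mu)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact planar set such that the components of its
interior are multi-nicely connected and have mutually singular
harmonic measures. Z.~Qiu determined the structure of the closure of
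$A(K)$ in $L^{q}(\mu)$, $1\le q<\infty$, for every finite positive
measure $\mu$ on $K$. His theorem contains J.~Thomson's theorem on
mean approximation by polynomials. We give a short, self-contained
proof of it that uses neither Thomson's coloring scheme nor Tolsa's
theorems on analytic capacity. They are replaced by a cut-off
function made from a primitive of an element of $A(K)$. This gives a
pointwise estimate for Cauchy transforms of annihilating measures,
and the theorem follows from that estimate by duality.
\end{abstract}

\begin{quote}
{\bf Keywords.} Mean approximation, bounded point evaluation, Cauchy
transform, harmonic measure.

{\bf AMS subject classification.} 46E30, 30H05, 30E10, 46E15.
\end{quote}

\section*{Introduction}

Fix $1\le q<\infty$, a compact set $K$ in the plane $\C$, and a
finite positive Borel measure $\mu$ on $K$. Write $A(K)$ for the
algebra of continuous functions on $K$ that are analytic in its
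interior $K^{\circ}$, and $A^{q}(K,\mu)$ for the closure of $A(K)$ in
$L^{q}(\mu)$. We are concerned with the following question.

\begin{quote}
\emph{Can the structure of $A^{q}(K,\mu)$ be found by classical
function theory alone?}
\end{quote}

When $K$ is a closed disk, $A^{q}(K,\mu)$ is the closure $P^{q}(\mu)$
of the polynomials. Thomson \cite{T} proved that this space is the
direct sum of an $L^{q}$ space and of spaces of analytic functions,
one for each component of the set of analytic bounded point
evaluations ($abpe$s). Olin and Yang \cite{OY} described the boundary
values of the bounded functions in these summands. Conway and Elias
\cite{CE} treated rational functions under additional assumptions on
the measure. Qiu \cite{Q} obtained the whole picture for every $\mu$,
provided the components of $K^{\circ}$ are multi-nicely connected and
their harmonic measures are mutually singular. This is
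Theorem~\ref{t:main} below.

The proof in \cite{Q} combines Thomson's scheme for coloring dyadic
squares with Vitushkin's approximation scheme and the theory of
Dirichlet algebras. It also takes from other papers the existence of
$abpe$s, a theorem on pointwise bounded approximation, and the
statements on boundary values. A second approach to Thomson's
theorem, due to Brennan \cite{B1} and to Aleman, Richter and Sundberg
\cite{ARS}, rests on Tolsa's work on analytic capacity \cite{To}. It
underlies the later structure theorems for rational functions
\cite{B2,CY,Y}, which reach sets not considered here, and the recent
extension to Riemann surfaces \cite{P}. Every earlier proof known to
us, even of the existence of $abpe$s for $P^{q}(\mu)$, relies on the
coloring scheme or on Tolsa's work.

Our proof needs neither. Here is the idea. Let $\nu=g\mu$ annihilate
$A^{q}(K,\mu)$ and let $\CT\nu$ be its Cauchy transform. Near an
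interior point that is not an $abpe$, some $f\in A(K)$ of very small
$L^{q}$ norm takes very large values. It is well known that the area
integral of $|f\,\CT\nu|$ is then small. This seems to say little,
because the set where $f$ is large may be extremely thin. But $|f|$
is the length of the gradient of $|P|$, where $P$ is a primitive of
$f$. By the coarea formula, $|\CT\nu|$ therefore has a small integral
along many level curves of $|P|$. By the maximum principle, a long
continuum lies beyond these curves. That continuum can be cut out at
almost no cost, and then treated as if it lay outside $K$. The result
is Proposition~\ref{p:key}, in whose proof a smooth function of $P$
takes the place of the level curves. This one estimate gives both the
existence of $abpe$s and the extension of bounded analytic functions
to elements of $A^{q}(K,\mu)$.

We have not found this use of the primitive in the literature,
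although it is an instance of the length--area method. Several other
ideas are borrowed. The plan of finding a long connected set on which
$\CT\nu$ is small, and testing $\nu$ against a function analytic off
that set, is Thomson's. The test function, and the integration over a
thin collar in Lemma~\ref{l:ext}, come from the proof of Mergelyan's
theorem \cite[Chapter 20]{R}. Lemma~\ref{l:ann} is a finitely
connected form of theorems of Browder and Wermer \cite{BW} and Davie
\cite{D} (see also \cite{Bi}), and the duality argument for it goes
back to them. The transfer of $\mu$ to a circular domain at the end
of the proof follows \cite{OY,Q1}. All these steps are proved below.
We assume only textbook material, and no result of \cite{Q} or
\cite{T}.

\section{Preliminaries}

We write $B(z,r)$ for an open disk, $\C_{\infty}$ for the sphere,
$dA$ for area measure, $\|\cdot\|_{q}$ for the norm of $L^{q}(\mu)$,
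and $q'$ for the conjugate exponent. The letter $C$ denotes absolute
constants. For a compact set $X$, $R(X)$ is the uniform closure of
the rational functions with poles off $X$. The facts recalled in this
section are standard; see \cite{C,F,G,Ts}.

\topic{Point evaluations}
A point is an $abpe$ for $A^{q}(K,\mu)$ if it is the center of a disk
$B\subset K$ for which there is a constant $c$ with
$\sup_{B}|f|\le c\|f\|_{q}$ for all $f\in A(K)$. The $abpe$s form an
open set $\nabla A^{q}(K,\mu)\subset K^{\circ}$. We abbreviate
\[
A^{q}=A^{q}(K,\mu),\qquad \nabla=\nabla A^{q}(K,\mu).
\]
If $f_{n}\in A(K)$ and $f_{n}\to f$ in $L^{q}(\mu)$, then $f_{n}$
converges locally uniformly on $\nabla$ to an analytic function
$\hat f$, and $\hat f=f$ a.e.\ $[\mu]$ on $\nabla$. For
$\lambda\in\nabla$ there is $k_{\lambda}\in L^{q'}(\mu)$ such that
$\hat f(\lambda)=\int fk_{\lambda}\,d\mu$ for all $f\in A^{q}$. If
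$f,g\in A^{q}$ and $f$ is bounded, then $fg\in A^{q}$ and
$\widehat{fg}=\hat f\hat g$; one checks this for $g\in A(K)$ and
passes to the limit. Applying it to the powers of $f$ gives
$|\hat f|\le\|f\|_{L^{\infty}(\mu)}$.

\topic{Cauchy transforms}
For a compactly supported complex measure $\nu$, put
\[
\CT\nu(z)=\int\frac{d\nu(w)}{w-z}
\]
at each $z$ where the integral converges absolutely. This includes
almost every $z$ with respect to area. For a bounded Borel set $D$ we
have $\int_{D}|\CT\nu|\,dA\le c_{D}\|\nu\|$, and $\CT\nu=0$ a.e.\
only if $\nu=0$.

If $\rho$ is a bounded Borel function with compact support, then
\[
T\rho(w)=\frac1\pi\int\frac{\rho(z)}{w-z}\,dA(z)
\]
is continuous on $\C$, and $\dbar T\rho=\rho$ in the sense of
distributions. Also $T\dbar\Phi=\Phi$ for every compactly supported
Lipschitz function $\Phi$. By Fubini's theorem,
\begin{equation}\label{e:fub}
\int T\rho\,d\nu=\frac1\pi\int\rho\,\CT\nu\,dA .
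\end{equation}
If $\nu$ is a measure on $K$ with $\nu\perp A(K)$, and $f\in A(K)$,
then
\begin{equation}\label{e:ann}
\CT\nu=0\ \text{ a.e.\ off }K^{\circ},\qquad
\CT(f\nu)=f\,\CT\nu\ \text{ a.e.\ on }K^{\circ}.
\end{equation}
Indeed, $T\rho\in A(K)$ when $\rho$ vanishes on $K^{\circ}$, and
$(f(w)-f(z))/(w-z)$ belongs to $A(K)$ when $z\in K^{\circ}$.

\topic{Continua}
If $\Gamma\subset\C$ is a continuum of diameter at least $\delta>0$,
there is an analytic function $h$ on $\C\setminus\Gamma$ with
\begin{equation}\label{e:koebe}
|h|\le 4/\delta,\qquad h(w)=1/w+O(w^{-2})\quad(w\to\infty).
\end{equation}
Take a multiple of the Riemann map on the component of
$\C_{\infty}\setminus\Gamma$ that contains $\infty$, and zero on the
other components. The bound is Koebe's one-quarter theorem.

\topic{Circular domains}
By a circular domain $W$ we mean a bounded domain whose boundary is a
finite union of disjoint circles. The connectivity of a domain is the
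number of components of its complement in $\C_{\infty}$. By a theorem
of Koebe, a domain is conformally equivalent to a circular domain if
these components are finite in number and none is a point.

For $\phi\in H^{\infty}(W)$, let $\phi^{*}$ equal $\phi$ in $W$ and
the nontangential limit of $\phi$ on $\partial W$. This limit exists
a.e.\ with respect to arclength. We use four classical facts.
\begin{itemize}
\item[(a)] There is a sequence of rational functions, uniformly
bounded on $\ol W$, that converges to $\phi^{*}$ everywhere in $W$
and a.e.\ on $\partial W$.
\item[(b)] (Fatou) If $E$ is a compact set of length zero in one of
the boundary circles, some $\beta\in R(\ol W)$ satisfies $\beta=1$ on
$E$ and $|\beta|<1$ on $\ol W\setminus E$.
\item[(c)] (F.\ and M.\ Riesz) If $\sigma$ is a measure on $\ol W$
and $\sigma\perp R(\ol W)$, then $\sigma|\partial W$ is absolutely
continuous with respect to arclength, and
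$\int\phi^{*}\,d\sigma=0$ for all $\phi\in H^{\infty}(W)$.
\item[(d)] If $u$ maps $W$ conformally onto a bounded domain $G$,
then harmonic measure $\omega_{G}$ has the same null sets as the
image of arclength under $u^{*}$.
\end{itemize}
Facts (a) and (b) reduce to the case of a disk, and (c) follows from
them.

\topic{Multi-nicely connected domains}
Following \cite{Q}, a bounded domain is multi-nicely connected if it
is the image of a circular domain $W$ under a conformal map $u$ such
that $u^{*}$ is one-to-one on a subset of $\partial W$ of full
length.

\section{The Main Result}

\begin{thm}[Qiu \cite{Q}]\label{t:main}
Suppose that the components of $K^{\circ}$ are multi-nicely connected
and that their harmonic measures are mutually singular. Then
$\supp\mu$ has a finite or countable Borel partition
$\{\Delta_{n}\}_{n\ge0}$ such that, with $\mu_{n}=\mu|\Delta_{n}$,
\[
A^{q}(K,\mu)=L^{q}(\mu_{0})\oplus\bigoplus_{n\ge1}A^{q}(K,\mu_{n}),
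\]
and the following hold for $n\ge1$ and
$U_{n}=\nabla A^{q}(K,\mu_{n})$.
\begin{itemize}
\item[1)] $\Delta_{n}\subset\ol U_{n}$ and
$A^{q}(K,\mu_{n})=A^{q}(\ol U_{n},\mu_{n})$.

\item[2)] $U_{n}$ is a domain conformally equivalent to a circular
domain $W_{n}$. Its connectivity is at most that of the component of
$K^{\circ}$ in which it lies.

\item[3)] The map $e(f)=\hat f$ is an isometric algebra isomorphism
and a weak-star homeomorphism of
$A^{q}(K,\mu_{n})\cap L^{\infty}(\mu_{n})$ onto $H^{\infty}(U_{n})$.

\item[4)] $\mu_{n}|\partial U_{n}\ll\omega_{U_{n}}$. If $u_{n}$ maps
$W_{n}$ conformally onto $U_{n}$, then $u_{n}^{*}$ is one-to-one on a
Borel subset of $\partial W_{n}$ whose image carries
$\mu_{n}|\partial U_{n}$. With $u_{n}^{-1}$ denoting the inverse on
that image, every $f\in H^{\infty}(U_{n})$ satisfies
\[
e^{-1}(f)(a)=\lim_{\zeta\to u_{n}^{-1}(a)}f(u_{n}(\zeta))
\quad\text{for $\mu_{n}$-a.e.\ }a\in\partial U_{n},
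\]
the limit being nontangential.

\item[5)] Extend $f\in H^{\infty}(U_{n})$ to $\partial U_{n}$ by
these limits, and let $m(f)$ be the restriction of the extension to
$\Delta_{n}$. Then $m=e^{-1}$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{Q}, part 4) is printed with $\mu$ in place of $\mu_{n}$. It
is proved there for $\mu_{n}$ and must be read that way, as one sees
by adding a point mass to arclength on the boundary of a disk.
\end{rem}

\begin{rem}
When $K$ is a closed disk, Theorem~\ref{t:main} gives the theorems of
Thomson and of Olin and Yang. The converse of Theorem~\ref{t:main},
outlined in a remark in \cite{Q}, is not discussed here.
\end{rem}

\section{The proof of the main result}

From now on $K$ satisfies the hypothesis of Theorem~\ref{t:main}. Let
$\Omega_{j}$ be the components of $K^{\circ}$. By the hypothesis and
(d), there are circular domains $W_{j}$, conformal maps $u_{j}$ of
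$W_{j}$ onto $\Omega_{j}$, and Borel sets $Y_{j}\subset\partial W_{j}$
of full length, such that $u_{j}^{*}$ is defined and one-to-one on
$W_{j}\cup Y_{j}$ and the sets
\[
E_{j}=u_{j}^{*}(W_{j}\cup Y_{j})
\]
are pairwise disjoint. (This notation is used only in
Lemmas~\ref{l:ann} and \ref{l:green}.) By (c), a measure
$\sigma_{j}\perp R(\ol W_{j})$ is carried by $W_{j}\cup Y_{j}$. Let
$\sigma_{j}'$ be its image under $u_{j}^{*}$. Since a one-to-one
Borel map sends Borel sets to Borel sets, $\sigma_{j}'$ is carried by
the Borel set $E_{j}$ and $\|\sigma_{j}'\|=\|\sigma_{j}\|$.

\begin{lem}\label{l:ann}
The measures on $K$ that annihilate $A(K)$ are exactly the sums
$\nu=\sum_{j}\sigma_{j}'$ with $\sigma_{j}\perp R(\ol W_{j})$ and
$\sum_{j}\|\sigma_{j}\|<\infty$. For such a sum,
$\CT\nu=\CT\sigma_{j}'$ on $\Omega_{j}$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the space of these sums. It annihilates $A(K)$ by
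(c). Let $\nu\in\mathcal S$, $\zeta\in W_{j}$ and $z=u_{j}(\zeta)$.
The functions
\[
\frac1{u_{i}(t)-z}\quad(i\ne j),\qquad
\frac{u_{j}'(\zeta)}{u_{j}(t)-z}-\frac1{t-\zeta}
\]
of $t$ belong to $H^{\infty}(W_{i})$ and $H^{\infty}(W_{j})$
respectively. So (c) gives
$\CT\nu(z)=\CT\sigma_{j}'(z)=\CT\sigma_{j}(\zeta)/u_{j}'(\zeta)$
wherever $\CT\nu(z)$ is defined. Hence, for $\rho$ continuous with
compact support in $\Omega_{j}$,
\begin{equation}\label{e:change}
\int\rho\,\CT\nu\,dA=
\int_{W_{j}}(\rho\circ u_{j})\,\ol{u_{j}'}\;\CT\sigma_{j}\,dA .
\end{equation}

The space $\mathcal S$ contains $\dbar\varphi\,dA$ for each smooth
$\varphi$ with compact support in some $\Omega_{j}$. By Weyl's lemma,
a continuous function on $K$ annihilated by $\mathcal S$ lies in
$A(K)$. It remains to prove that $\mathcal S$ is weak-star closed. By
the Krein--Smulian theorem it is enough to consider a bounded
sequence $\nu_{n}=\sum_{j}\sigma_{n,j}'$ with weak-star limit $\nu$.

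The $E_{j}$ are disjoint, so $\sum_{j}\|\sigma_{n,j}\|=\|\nu_{n}\|$.
After passing to a subsequence, $\sigma_{n,j}$ therefore converges
weak-star for every $j$ to a measure $\sigma_{j}\perp R(\ol W_{j})$,
and $\sum_{j}\|\sigma_{j}\|<\infty$. Put
$\tau=\sum_{j}\sigma_{j}'\in\mathcal S$. By \eqref{e:fub}, each side
of \eqref{e:change} is a weak-star continuous function of the measure
in it. Thus $\CT\nu=\CT\tau$ a.e.\ on every $\Omega_{j}$. Off
$K^{\circ}$ both transforms vanish a.e., by \eqref{e:ann}. So
$\nu=\tau$.
\end{proof}

The next lemma is a substitute for the Cauchy--Pompeiu formula on a
component of $K^{\circ}$.

\begin{lem}\label{l:green}
Let $\nu\perp A(K)$, let $\Omega$ be a component of $K^{\circ}$, and
let $z\in\Omega$ be a point where $\CT\nu$ is defined. Let $\Psi$ be
smooth on $\Omega$ and analytic near $z$, with $\Psi(z)=1$ and
$\dbar\Psi$ bounded. If $M$ is a nonnegative continuous function on
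$\C$ and $|\Psi|\le M$ on $\Omega$, then
\[
|\CT\nu(z)|\le\int\frac{M(w)}{|w-z|}\,d|\nu|(w)
+\frac1\pi\int_{\Omega}
\frac{|\CT\nu(w)\,\dbar\Psi(w)|}{|w-z|}\,dA(w).
\]
\end{lem}

\begin{proof}
Say $\Omega=\Omega_{j}$. By Lemma~\ref{l:ann}, $\nu|E_{j}=\sigma_{j}'$
and $\CT\nu=\CT\sigma_{j}'$ on $\Omega$. The function
$\Phi(w)=(1-\Psi(w))/(w-z)$ is smooth and bounded on $\Omega$. Let
$\rho=\dbar\Phi=-\dbar\Psi/(w-z)$ on $\Omega$ and $\rho=0$ elsewhere.
Then $\rho$ is bounded, $T\rho$ is continuous on $\C$, and
$\Phi-T\rho\in H^{\infty}(\Omega)$. So $\Phi\circ u_{j}$ has
nontangential limits a.e., and these extend $\Phi$ to
$\sigma_{j}'$-almost all of $E_{j}$. By (c) and \eqref{e:fub},
$\int\Phi\,d\sigma_{j}'=\int T\rho\,d\sigma_{j}'
=\frac1\pi\int\rho\,\CT\nu\,dA$. Therefore
\[
\CT\nu(z)=\int\Big(\frac1{w-z}-\Phi(w)\Big)\,d\sigma_{j}'(w)
+\frac1\pi\int_{\Omega}\rho\,\CT\nu\,dA .
\]
The first integrand has modulus at most $M(w)/|w-z|$ on $\Omega$, and
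this bound passes to the boundary values.
\end{proof}

Let $\mathcal N=\{g\in L^{q'}(\mu):g\mu\perp A(K)\}$. By the
Hahn--Banach theorem, $A^{q}$ consists of the functions in
$L^{q}(\mu)$ annihilated by $\mathcal N$. Let $\mathcal M$ be the
space of measures $\nu\perp A(K)$ of the form
\[
\nu=g\mu+\text{a finite combination of point masses at points of }
\nabla,\qquad g\in L^{q'}(\mu).
\]
Each $\nu\in\mathcal M$ satisfies
\begin{equation}\label{e:holder}
\int|f|\,d|\nu|\le c_{\nu}\|f\|_{q},\qquad f\in A(K).
\end{equation}
A component $\Omega$ of $K^{\circ}$ has no isolated boundary point,
because such a point would be interior to $K$. So none of the
finitely many components of $\C_{\infty}\setminus\Omega$ is a point.
Fix $\delta_{\Omega}>0$ such that none of them lies in a closed disk
of radius $4\delta_{\Omega}$.

The following estimate is the heart of the proof.

\begin{prop}\label{p:key}
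Let $\nu\in\mathcal M$, let $\Omega$ be a component of $K^{\circ}$,
and let $z\in\Omega$ be a point where $\CT\nu$ is defined. If
$0<\delta<\delta_{\Omega}$ and $B(z,\delta)\not\subset\nabla$, then
\begin{equation}\label{e:key}
|\CT\nu(z)|\le
C\int\frac{\delta^{2}\,d|\nu|(w)}{|w-z|\,(\delta+|w-z|)^{2}} .
\end{equation}
\end{prop}

\begin{proof}
Let $\epsilon>0$. We claim that there are a continuum
$\Gamma\subset\ol{B(z,4\delta)}$ of diameter at least $\delta$ and a
smooth function $\psi:\Omega\to[0,1]$ such that $\psi=1$ near $z$,
$\psi=0$ near $\Gamma\cap\Omega$, $\dbar\psi$ is bounded, and
\begin{equation}\label{e:cost}
\int_{\Omega}\frac{|\CT\nu(w)\,\dbar\psi(w)|}{|w-z|}\,dA(w)<\epsilon .
\end{equation}

First suppose that $\ol{B(z,3\delta)}\not\subset\Omega$. Some
component of $\C_{\infty}\setminus\Omega$ meets this disk and is not
contained in $\ol{B(z,4\delta)}$. It therefore contains a continuum
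$\Gamma\subset\ol{B(z,4\delta)}$ joining $\ol{B(z,3\delta)}$ to
$\partial B(z,4\delta)$. Take $\psi=1$.

Now suppose that $\ol{B(z,3\delta)}\subset\Omega$. As
$B(z,\delta)\not\subset\nabla$, there are $f_{n}\in A(K)$ with
\[
\|f_{n}\|_{q}\to0,\qquad \sup_{B(z,\delta)}|f_{n}|\to\infty .
\]
Let $\Omega$ have connectivity $l+1$. An analytic function on
$\Omega$ has a primitive when its $l$ periods vanish. Hence there is
a polynomial $p_{n}$ of degree at most $l$, with $\sup_{K}|p_{n}|=1$,
and an analytic function $P_{n}$ on $\Omega$ such that
\[
P_{n}'(w)=(w-z)\,p_{n}(w)f_{n}(w),\qquad P_{n}(z)=0 .
\]
We may assume that $p_{n}$ converges to a nonzero polynomial. Choose
a circle $|w-z|=r$, with $\delta<r<2\delta$, on which the limit has
no zero. The maximum of $|f_{n}|$ on this circle tends to infinity,
and so does that of $|P_{n}'|$. By Cauchy's estimate,
$\sup_{B(z,2\delta)}|P_{n}|\to\infty$.

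For large $n$, then, the set
$\{w\in B(z,3\delta):|P_{n}(w)|>2\}$ has a component that meets
$B(z,2\delta)$. Let $\Gamma$ be its closure. By the maximum
principle $\Gamma$ reaches $\partial B(z,3\delta)$, so its diameter
is at least $\delta$. Fix a smooth function $\theta:\C\to[0,1]$ that
equals $1$ near $0$ and vanishes outside the unit disk, and put
\[
\psi=\theta\circ P_{n} .
\]
Then $\psi=1$ near $z$, $\psi=0$ near $\Gamma$, and
$|\dbar\psi|\le C|P_{n}'|\le C|w-z|\,|f_{n}|$. By \eqref{e:ann}, the
integral in \eqref{e:cost} is at most
\[
C\int_{\Omega}|f_{n}\,\CT\nu|\,dA=C\int_{\Omega}|\CT(f_{n}\nu)|\,dA
\le C\,c_{\Omega}\int|f_{n}|\,d|\nu| ,
\]
which tends to zero by \eqref{e:holder}. The claim follows.

Take $h$ as in \eqref{e:koebe} and put $s(w)=1-(w-z)h(w)$. This
function is analytic off $\Gamma$, with $s(z)=1$ and $s(\infty)=0$.
We have $|s|\le21$ where $|w-z|\le5\delta$, and by Schwarz's lemma
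$|s|\le105\,\delta/|w-z|$ elsewhere. Thus
\[
|s(w)|\le\frac{126\,\delta}{\delta+|w-z|},\qquad w\notin\Gamma .
\]
Let $\Psi=\psi s^{2}$ on $\Omega\setminus\Gamma$ and $\Psi=0$ on
$\Gamma\cap\Omega$. Then $\Psi$ is smooth on $\Omega$, and
$|\dbar\Psi|\le126^{2}|\dbar\psi|$. Apply Lemma~\ref{l:green} with
$M(w)=126^{2}\delta^{2}/(\delta+|w-z|)^{2}$, use \eqref{e:cost}, and
let $\epsilon\to0$.
\end{proof}

\begin{cor}\label{c:zero}
If $\nu\in\mathcal M$, then $\CT\nu=0$ a.e.\ off $\nabla$.
\end{cor}

\begin{proof}
Off $K^{\circ}$ this is \eqref{e:ann}. At a point
$z\in K^{\circ}\setminus\nabla$ where $\CT\nu$ is defined, let
$\delta\to0$ in \eqref{e:key}. The integrand tends to zero for
$w\ne z$, and it is dominated by $1/|w-z|$, which is
$|\nu|$-integrable.
\end{proof}

In particular, if $\nabla$ is empty then $\mathcal N=\{0\}$ and
$A^{q}=L^{q}(\mu)$. The next two lemmas determine the kernel of the
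evaluation map and show that its range contains the bounded analytic
functions on each component of $\nabla$.

\begin{lem}\label{l:ker}
There is a Borel set $\Delta_{0}\subset\supp\mu$ such that
\[
\{f\in A^{q}:\hat f=0\text{ on }\nabla\}=L^{q}(\mu|\Delta_{0}).
\]
\end{lem}

\begin{proof}
Consider the Borel subsets of $\supp\mu$ on which every
$g\in\mathcal N$ vanishes a.e.\ $[\mu]$. This class is closed under
countable unions, so it has a member $\Delta_{0}$ of largest measure.

A function $f\in L^{q}(\mu|\Delta_{0})$ is annihilated by
$\mathcal N$, so it lies in $A^{q}$. For $\lambda\in\nabla$ we have
$(w-\lambda)k_{\lambda}\in\mathcal N$. If $\lambda$ is not an atom of
$\mu$, it follows that $k_{\lambda}=0$ a.e.\ on $\Delta_{0}$, and so
$\hat f(\lambda)=0$. By continuity, $\hat f=0$.

Conversely, let $f\in A^{q}$ with $\hat f=0$, and let $g\in\mathcal N$.
Choose $f_{n}\in A(K)$ with $f_{n}\to f$ in $L^{q}(\mu)$. Then
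$\CT(f_{n}g\mu)\to\CT(fg\mu)$ locally in $L^{1}(dA)$. Since
$f_{n}g\in\mathcal N$, Corollary~\ref{c:zero} shows that
$\CT(f_{n}g\mu)=0$ a.e.\ off $\nabla$. On $\nabla$ it equals
$f_{n}\,\CT(g\mu)$ a.e., and this tends to zero pointwise. Hence
$\CT(fg\mu)=0$ a.e., and $fg=0$ a.e.\ $[\mu]$. As $g$ was arbitrary,
the choice of $\Delta_{0}$ forces $f=0$ a.e.\ off $\Delta_{0}$.
\end{proof}

\begin{lem}\label{l:ext}
Let $U$ be a component of $\nabla$ and let $\phi\in H^{\infty}(U)$.
Then some $F\in A^{q}\cap L^{\infty}(\mu)$ vanishes off $\ol U$ and
satisfies $\hat F=\phi$ on $U$ and $\hat F=0$ on $\nabla\setminus U$.
\end{lem}

\begin{proof}
Note that $\partial U$ does not meet $\nabla$. We first show that
\begin{equation}\label{e:collar}
\Big|\int_{U}\phi\,d\nu\Big|\le C\|\phi\|_{\infty}\,|\nu|(\partial U),
\qquad\nu\in\mathcal M .
\end{equation}
Let $\Omega$ be the component of $K^{\circ}$ containing $U$, let
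$0<\delta<\delta_{\Omega}$, and put
\[
d(z)=\dist(z,\C\setminus U),\qquad
S_{\delta}=\{0<d<\delta\},\qquad
\eta_{\delta}=\min\{1,(2d/\delta-1)^{+}\}.
\]
The function $\phi\eta_{\delta}$ is Lipschitz with compact support in
$U$, and $|\dbar(\phi\eta_{\delta})|\le
\delta^{-1}\|\phi\|_{\infty}\chi_{S_{\delta}}$ a.e.
Proposition~\ref{p:key} applies at almost every point of
$S_{\delta}$. Together with \eqref{e:fub}, it gives
\[
\Big|\int\phi\eta_{\delta}\,d\nu\Big|
\le\frac{\|\phi\|_{\infty}}{\pi\delta}\int_{S_{\delta}}|\CT\nu|\,dA
\le C\|\phi\|_{\infty}\int I_{\delta}\,d|\nu| ,
\]
where
\[
I_{\delta}(w)=\int_{S_{\delta}}
\frac{\delta\,dA(z)}{|w-z|\,(\delta+|w-z|)^{2}}
\le\frac{2\pi\delta}{\delta+\dist(w,S_{\delta})} .
\]
So $I_{\delta}\le2\pi$, and $I_{\delta}\to0$ off $\partial U$ as
$\delta\to0$. Since $\eta_{\delta}\to\chi_{U}$, dominated convergence
yields \eqref{e:collar}.

The restrictions $\nu|\partial U$, $\nu\in\mathcal M$, form a
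subspace of $L^{1}(\mu|\partial U)$. By \eqref{e:collar},
$\nu|\partial U\mapsto-\int_{U}\phi\,d\nu$ is a well-defined bounded
functional on it. By the Hahn--Banach theorem it is represented by a
bounded Borel function $b$ on $\partial U$. Let $F=\phi$ on $U$,
$F=b$ on $\partial U$, and $F=0$ elsewhere. Then $\int F\,d\nu=0$ for
every $\nu\in\mathcal M$. Taking $\nu=g\mu$ with $g\in\mathcal N$
shows that $F\in A^{q}$. Taking for $\nu$ the difference of
$k_{\lambda}\mu$ and the unit mass at $\lambda$ shows that
$\hat F(\lambda)=F(\lambda)$ for every $\lambda\in\nabla$.
\end{proof}

\begin{lem}\label{l:top}
Let $U$ be a component of $\nabla$ and let $\Omega$ be the component
of $K^{\circ}$ containing it. Every component of
$\C_{\infty}\setminus U$ contains a component of
$\C_{\infty}\setminus\Omega$.
\end{lem}

\begin{proof}
Otherwise some component $L$ of $\C_{\infty}\setminus U$ lies in
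$\Omega$. A component of a compact Hausdorff space is the
intersection of its open and closed neighborhoods. So
$L\subset L'\subset\Omega$ for some $L'$ that is open and closed in
$\C_{\infty}\setminus U$. Then $L'$ is compact and $U\cup L'$ is
open. Choose an open set $G\supset L'$ with
$\ol G\subset U\cup L'\subset\Omega$. Its boundary is a compact
subset of $U$, so the maximum principle gives
$\sup_{G}|f|\le c\|f\|_{q}$ for $f\in A(K)$. Hence
$L\subset\nabla$. This is impossible, because $L$ meets $\partial U$.
\end{proof}

\medskip\noindent\underline{The proof of Theorem~\ref{t:main}}.

\smallskip
Take $\Delta_{0}$ from Lemma~\ref{l:ker}, and let $U_{1},U_{2},\dots$
be the components of $\nabla$. By that lemma, changing an element $f$
of $A^{q}$ to zero on $\Delta_{0}$ keeps it in $A^{q}$ and does not
change $\hat f$. Moreover, $f\mapsto\hat f$ is one-to-one and
multiplicative on the algebra $\mathcal B$ of bounded elements of
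$A^{q}$ that vanish on $\Delta_{0}$.

Lemma~\ref{l:ext} gives $F_{n}\in\mathcal B$ with
$\hat F_{n}=\chi_{U_{n}}$ and $F_{n}=0$ off $\ol U_{n}$. It follows
that $F_{n}^{2}=F_{n}$, and $F_{n}F_{k}=0$ for $n\ne k$. So
$F_{n}=\chi_{\Delta_{n}}$ for disjoint Borel sets
$\Delta_{n}\subset(\ol U_{n}\cap\supp\mu)\setminus\Delta_{0}$. The
function $1-\sum_{n\ge0}\chi_{\Delta_{n}}$ belongs to $\mathcal B$
and its evaluation is zero, so it vanishes a.e. After adding a null
set to $\Delta_{0}$, we have a partition of $\supp\mu$. The subspace
$\chi_{\Delta_{n}}A^{q}$ of $A^{q}$ is closed and
$\chi_{\Delta_{n}}A(K)$ is dense in it, so it equals
$A^{q}(K,\mu_{n})$. Every $f\in A^{q}$ is the $L^{q}$ sum of the
functions $\chi_{\Delta_{n}}f$. This proves the decomposition.

Next we check that $U_{n}=\nabla A^{q}(K,\mu_{n})$. For $f\in A(K)$,
the element $\chi_{\Delta_{n}}f$ of $A^{q}$ has norm
$\|f\|_{L^{q}(\mu_{n})}$, and its evaluation equals $f$ on $U_{n}$.
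So $U_{n}\subset\nabla A^{q}(K,\mu_{n})\subset\nabla$, and the two
evaluation maps agree on $U_{n}$. If $k\ge1$ and $k\ne n$, a sequence
in $A(K)$ that converges to $\chi_{\Delta_{k}}$ in $L^{q}(\mu)$ tends
to $0$ in $L^{q}(\mu_{n})$ and to $1$ on $U_{k}$. So $U_{k}$ does not
meet $\nabla A^{q}(K,\mu_{n})$.

Part 2) now follows from Lemma~\ref{l:top} and Koebe's theorem on
circular domains.

Fix $n\ge1$. Write $U=U_{n}$, $W=W_{n}$, $u=u_{n}$, and
$\mathcal H=A^{q}(K,\mu_{n})\cap L^{\infty}(\mu_{n})$. The map
$e:\mathcal H\to H^{\infty}(U)$ is a contractive homomorphism. It is
one-to-one by Lemma~\ref{l:ker}, since the evaluation of an element
of $\chi_{\Delta_{n}}A^{q}$ vanishes on $\nabla\setminus U$. It is
onto by Lemma~\ref{l:ext}, after multiplication by
$\chi_{\Delta_{n}}$. The remaining assertions come from a formula for
its inverse.

Let $v:U\to W$ be the inverse of $u$, and let $V$ be a Borel function
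on $\ol U$ representing $e^{-1}(v)$. For $\zeta\notin\ol W$ the
function $v-\zeta$ is invertible in $H^{\infty}(U)$, so $V-\zeta$ is
invertible in $\mathcal H$. Hence $V$ takes its values in $\ol W$
a.e.\ $[\mu_{n}]$, and
\begin{equation}\label{e:calc}
r\circ V\in\mathcal H,\qquad e(r\circ V)=r\circ v
\end{equation}
for every rational $r$ with poles off $\ol W$. By dominated
convergence, \eqref{e:calc} is preserved under uniformly bounded
limits that exist everywhere in $W$ and a.e.\ with respect to
$\mu_{n}\circ V^{-1}$. In particular it holds for $r\in R(\ol W)$.

With $E$ and $\beta$ as in (b), the powers of $\beta$ show that
\eqref{e:calc} holds for $r=\chi_{E}$. As $\chi_{E}\circ v=0$ and $e$
is one-to-one, $\mu_{n}(V^{-1}(E))=0$. By regularity,
\begin{equation}\label{e:null}
\mu_{n}(V^{-1}(E))=0\quad
\text{for every Borel set $E\subset\partial W$ of length zero.}
\end{equation}
We may therefore apply (a) to $f\circ u$, and we obtain
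\begin{equation}\label{e:inv}
e^{-1}(f)=(f\circ u)^{*}\circ V\quad\text{a.e.\ }[\mu_{n}],
\qquad f\in H^{\infty}(U).
\end{equation}
The choice $f(w)=w$ gives
\begin{equation}\label{e:id}
u^{*}(V(a))=a\quad\text{for $\mu_{n}$-a.e.\ }a .
\end{equation}

For 1), let $f\in A(\ol U)$. Then $(f\circ u)^{*}=f\circ u^{*}$, so
$e^{-1}(f|U)=f$ by \eqref{e:inv} and \eqref{e:id}. Thus
$A(\ol U)\subset A^{q}(K,\mu_{n})$. Since also
$A(K)|\ol U\subset A(\ol U)$, the two closures coincide.

For 3), \eqref{e:inv} shows that $e^{-1}$ is contractive, so $e$ is
an isometry. The space $\mathcal H$ is weak-star closed, being the
annihilator in $L^{\infty}(\mu_{n})$ of a subset of $L^{1}(\mu_{n})$.
On the unit ball of $H^{\infty}(U)$ the weak-star topology is that of
pointwise convergence, and $e(f)(\lambda)=\int fk_{\lambda}\,d\mu_{n}$.
So $e$ is a continuous bijection between the unit balls, which are
compact Hausdorff spaces in their weak-star topologies. It is
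therefore a homeomorphism between them. By the Krein--Smulian
theorem, $e$ and $e^{-1}$ are weak-star continuous.

For 4), let $Z$ be the Borel set of points $\zeta\in\partial W$ at
which $u^{*}$ is defined and $V(u^{*}(\zeta))=\zeta$. On $Z$ the map
$u^{*}$ is one-to-one, with inverse $V$. Since $u(W)=U$,
\eqref{e:id} shows that $\mu_{n}$-almost every $a\in\partial U$
satisfies $V(a)\in Z$ and $a=u^{*}(V(a))$. So $u^{*}(Z)$ carries
$\mu_{n}|\partial U$, and \eqref{e:inv} is the asserted limit
formula. If $S\subset\partial U$ is a Borel set with
$\omega_{U}(S)=0$, then $E=\{\zeta\in Z:u^{*}(\zeta)\in S\}$ has
length zero by (d). Also $V(a)\in E$ for $\mu_{n}$-almost every
$a\in S$. Hence $\mu_{n}(S)=0$ by \eqref{e:null}.

Finally, $e^{-1}(f)=f$ a.e.\ $[\mu_{n}]$ on $U$, and
$\Delta_{n}\subset U\cup\partial U$. So 5) follows from 4). \qed

\end{document}
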